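# Uniqueness of homotopy ribbon discs by a straight-line homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway proved that, under hypotheses on its group, an aspherical homotopy ribbon disc exterior is determined up to s-cobordism by fundamental group data. We give a simpler proof. The convexity of the 4-ball produces a cobordism between two exteriors directly, and its surgery obstruction is cancelled along a meridian. We need neither the classification of normal invariants by $G/TOP$ nor the identification of the surgery obstruction map with assembly.

## 1. Introduction

We work in the topological category. Fix a knot $K\subset S^3$ with a zero-framed tubular neighbourhood $S^1\times\mathbb R^2$. Let $\Delta\subset\mathbb R^2$ be the unit disc, and let $E=S^3\setminus(S^1\times\operatorname{int}\Delta)$.

A locally flat slice disc $D\subset D^4$ for $K$ has a tubular neighbourhood $e\colon D^2\times\mathbb R^2\to D^4$ extending that of $K$ [FQ, §9.3]. Its *exterior* is
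$$N=D^4\setminus e(D^2\times\operatorname{int}\Delta),$$
and $e$ identifies $\partial N$ with the zero-surgery $M=E\cup(D^2\times S^1)$. The disc is *homotopy ribbon* if the inclusion-induced map $\iota\colon\pi_1M\to\pi_1N$ is onto.

Write $L_n$ for $L^h_n$, which equals $L_n^s$ when the Whitehead group vanishes. Write $A_n\colon H_n(BG;\mathbf L_\bullet)\to L_n(\mathbb ZG)$ for the assembly map.

**Theorem 1.** *Let $G$ be a group such that $\operatorname{Wh}(G)=0$ and $A_5$ is onto. Let $D_1,D_2$ be homotopy ribbon discs for $K$ whose exteriors $N_1,N_2$ are aspherical with fundamental group $G$. If $\ker\iota_1=\ker\iota_2$, then $N_1$ and $N_2$ are s-cobordant rel boundary. If $G$ is also good, then $D_1$ and $D_2$ are ambiently isotopic rel boundary.*

Two epimorphisms onto $G$ have the same kernel exactly when they differ by an automorphism of $G$. So this is Conway's theorem [C, Theorem 1.7], without his assumption that $G$ is geometrically 2-dimensional. Section 4 deduces his classification theorem.

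### Earlier proofs

Conway and Powell [CP] proved the cases $G=\mathbb Z$ and $G=BS(1,2)$. Conway [C] proved the general case, using an argument of Kasprowski and Land [KL]. Davis and Hillman [DH1] later proved rigidity for all compact aspherical 4-manifolds with elementary amenable group, using Ranicki's algebraic description of the structure set. Conway and Kasprowski [CK] study more general 4-manifolds with a given boundary.

The simplest earlier proof of the general case that I know is Conway's. To obtain a surgery problem with zero obstruction, it uses four ingredients:

1. The bijection between 4-dimensional normal bordism classes and $[N/\partial N,G/TOP]$.
2. The Postnikov 4-type of $G/TOP$, and a signature formula for its 4-dimensional class [CP, Proposition 2.2].
3. The Quinn–Ranicki theory identifying the normal invariants of $N\times I$ with $H_5(N;\mathbf L\langle1\rangle_\bullet)$, and the surgery obstruction map with assembly.
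4. A spectral sequence comparison of connective and periodic $L$-homology.

### What is new

The proof below uses none of these four ingredients.

Items 1 and 2 are replaced by a construction. A map $N_1\to N_2$ fixing $M$ extends to a self-map of $D^4$, which is joined to the identity by a straight-line homotopy. We cut the preimage of $D_2\times I$ out of $D^4\times I$ and fill the hole with a product $U\times S^1$. The result is the required normal bordism. To my knowledge, this construction has not been used for this problem before.

Items 3 and 4 are replaced by the observation that the meridian carries the whole image of $A_5$. The obstruction can therefore be cancelled exactly as for $G=\mathbb Z$. The only property of assembly that we use is naturality.

Wall's 5-dimensional surgery theorem and, for good groups, Freedman's s-cobordism theorem are used here just as in [C]. Steps 1 and 5 below are the standard arguments, as in [CP]. The use of $E_8\times S^1$ comes from [FQ, p. 206] and [CP]. Transversality to a codimension two tube is classical [CS]. The comparison of the $L$-groups of a knot group with those of $\mathbb Z$ appears in [AFR].

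## 2. Standard facts

A *framing* is a trivialisation of the stable tangent microbundle. Our normal maps are degree one maps between framed manifolds, with bundle data given by the framings.

**(a) Transversality** [KS, Essay III, §1]. Let $H\colon Z\to Z'$ be a map of compact 5-manifolds, and let $B\times\operatorname{int}\Delta\subset Z'$ be open, with $B$ compact. Suppose that its preimage in $\partial Z$ is a product $\Sigma\times\operatorname{int}\Delta$, with $\Sigma$ a closed surface, on which $H=g_0\times\mathrm{id}$. Then, after a homotopy rel $\partial Z$, there is a smaller concentric disc $\Delta'$ such that
$$H^{-1}(B\times\Delta')=V\times\Delta',\qquad H|_{V\times\Delta'}=g\times\mathrm{id}.$$
Here $V$ is a compact 3-manifold with $\partial V=\Sigma$, and $g$ and the product structure extend those given on the boundary.

**(b) Spin fillings** [K, Chapter VII]. Every closed spin 3-manifold bounds a compact connected spin 4-manifold.

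**(c) Wall's theorem** [W, Theorem 3.2 and Chapters 9, 17B, 17D]. Let $F\colon W\to Y$ be a degree one normal map of compact 5-manifolds which is a homotopy equivalence on the boundary, with $Y$ connected. It has an obstruction $\sigma(F)\in L_5(\mathbb Z\pi_1Y)$. If $\sigma(F)=0$, then $F$ is normally bordant rel boundary to a homotopy equivalence. If two such maps are glued along a codimension zero part of the boundary on which they are homeomorphisms, the obstruction of the union is the sum of the images of their obstructions.

**(d) The infinite cyclic group** [S, F]. There is an isomorphism $L_n(\mathbb Z[\mathbb Z])\cong L_n(\mathbb Z)\oplus L_{n-1}(\mathbb Z)$, where the second summand is included by product with $S^1$. We have $L_3(\mathbb Z)=L_5(\mathbb Z)=0$, and signature divided by 8 gives $L_4(\mathbb Z)\cong\mathbb Z$.

Let $P_k$ be a punctured connected sum of copies of Freedman's $\pm E_8$ manifold, with signature $8k$. It is spin and has boundary $S^3$. Let $p_k\colon P_k\to D^4$ extend the identity of $S^3$. By the preceding paragraph, once $P_k$ is framed, the obstructions $\sigma(p_k\times\mathrm{id}_{S^1})$ for $k\in\mathbb Z$ are all the elements of $L_5(\mathbb Z[\mathbb Z])$.

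**(e) The s-cobordism theorem** [FQ, Theorem 7.1A]. A compact 5-dimensional s-cobordism rel boundary with good fundamental group is a product, extending the given product structure on its side.

## 3. Proof of Theorem 1

**Lemma 2.** *Suppose that $\mu\colon S^1\to BG$ is an integral homology isomorphism and that $A_n$ is onto for $G$. Then $\mu_*\colon L_n(\mathbb Z[\mathbb Z])\to L_n(\mathbb ZG)$ is onto.*

*Proof.* The suspension of $\mu$ is a homology isomorphism of simply connected complexes, hence a homotopy equivalence. So $\mu$ induces an isomorphism on $H_n(-;\mathbf L_\bullet)$. Naturality gives $\mu_*A_n^{\mathbb Z}=A_n^G\mu_*$, and the right side is onto. ∎

**Lemma 3.** *Let $U$ be a compact connected spin 4-manifold with $\partial U=V\cup_{S^2}B$, where $B$ is a 3-ball. Every framing of $V$ inducing the given spin structure extends over $U$.*

*Proof.* The obstructions lie in $H^{j+1}(U,V;\pi_jTOP)$ for $0\le j\le3$. Recall that $\pi_jTOP=\pi_jO$ for $j\le2$ [KS, Essay V, §5]. The spin structure gives an extension over the relative 2-skeleton. The next obstruction vanishes because $\pi_2O=0$. The last vanishes because $H^4(U,V;A)\cong H_0(U,B;A)=0$ for every abelian group $A$. ∎

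Now let $D_1,D_2$ be as in Theorem 1, with tubular neighbourhoods $e_1,e_2$.

### Step 1. A homotopy equivalence

Since $\iota_1$ and $\iota_2$ are onto and have the same kernel, there is an isomorphism $\alpha\colon\pi_1N_1\to\pi_1N_2$ with $\alpha\iota_1=\iota_2$. By asphericity, $\alpha$ is induced by a homotopy equivalence $f\colon N_1\to N_2$, and $f|_M$ is homotopic to the inclusion. By homotopy extension we may assume that $f|_M=\mathrm{id}_M$.

### Step 2. The straight-line homotopy

Extend $f$ by $e_2e_1^{-1}$ over the tube of $D_1$. This gives a map $\bar f\colon D^4\to D^4$ fixing $S^3$. Put $Z=D^4\times I\subset\mathbb R^5$ and define
$$H\colon Z\to Z,\qquad H(x,t)=\big((1-t)\bar f(x)+tx,\ t\big).$$

Let $B$ be the 3-ball $D_2\times I$, and let $Y=N_2\times I$. The target decomposes as
$$Z=Y\cup_{B\times S^1}(B\times\Delta).$$
In $\partial Z$, the preimage of $B\times\operatorname{int}\Delta$ is the open tube around the 2-sphere
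$$\Sigma=(D_1\times0)\cup(K\times I)\cup(D_2\times1).$$
On this tube $H=g_0\times\mathrm{id}$, for a homeomorphism $g_0\colon\Sigma\to\partial B$.

Apply (a). Passing from $\Delta$ to $\Delta'$ only adds the same collar to both exteriors and extends $f$ by the identity, so we rename $\Delta'$ as $\Delta$. The domain now decomposes as
$$Z=C\cup_{V\times S^1}(V\times\Delta),\qquad \partial V=\Sigma,$$
where $H(C)\subset Y$ and $H|_{V\times\Delta}=g\times\mathrm{id}$ for a map $g\colon V\to B$.

Give $Z$ the framing of $\mathbb R^5$. After a homotopy, its restriction to $V\times\Delta$ is the product of a framing of $V$ with the standard framing of $\Delta$.

### Step 3. Filling the hole

The framing of $V$ induces a spin structure. It extends over the closed 3-manifold $V\cup_{g_0}B$, because $S^2$ has only one spin structure. By (b), this closed manifold bounds a compact connected spin 4-manifold $U$. By Lemma 3, the framing of $V$ extends over $U$. Since $B$ is a ball, $g\cup\mathrm{id}_B\colon\partial U\to B$ extends to a map $\bar g\colon U\to B$. Define
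$$W=C\cup_{V\times S^1}(U\times S^1),\qquad F=H|_C\cup(\bar g\times\mathrm{id}_{S^1})\colon W\to Y.$$

Frame $C$ as a subset of $Z$, and frame $U\times S^1$ as part of the boundary of $U\times\Delta$. Along $V\times S^1$, both framings come from that of $V\times\Delta$. They therefore glue to a framing of $W$.

The boundary of $W$ is
$$\partial W=N_1\cup\big((E\times I)\cup(B\times S^1)\big)\cup N_2=N_1\cup(M\times I)\cup N_2.$$
On it, $F$ equals $f\cup\mathrm{id}\cup\mathrm{id}$, which is a homotopy equivalence onto $\partial Y$. In particular $F$ has degree one, so it has an obstruction $\sigma(F)\in L_5(\mathbb ZG)$.

### Step 4. Cancelling the obstruction

The Mayer–Vietoris sequence of $D^4=N_2\cup(D^2\times\Delta)$ shows that the meridian $\mu\colon S^1\to N_2\simeq BG$ is a homology isomorphism. By Lemma 2, there is an $x\in L_5(\mathbb Z[\mathbb Z])$ with $\mu_*x=-\sigma(F)$.

Write $\partial P_k=\partial D^4=B\cup B'$ as a union of two 3-balls. By Lemma 3, the framing of $B\subset\partial U$ extends over $P_k$. By (d), we can choose $k$ so that $\sigma(p_k\times\mathrm{id}_{S^1})=x$.

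Both $F$ and $p_k\times\mathrm{id}_{S^1}$ are the identity on $B\times S^1$. Gluing them there gives a degree one normal map
$$F'\colon\ W\cup_{B\times S^1}(P_k\times S^1)\longrightarrow Y'=Y\cup_{B\times S^1}(D^4\times S^1).$$
The new target $Y'$ deformation retracts to $Y$. The boundary and the boundary map are unchanged, except that the ball $B$ is replaced by its copy $B'$. The $S^1$ factor is the meridian, so additivity gives
$$\sigma(F')=\sigma(F)+\mu_*x=0.$$

By (c), there is a homotopy equivalence $F''\colon W''\to Y'$ with $\partial W''=N_1\cup(M\times I)\cup N_2$ and the same boundary map. Its restrictions to $N_1$ and $N_2$ are homotopy equivalences to $Y'$. Hence both inclusions $N_i\to W''$ are homotopy equivalences. Thus $W''$ is an h-cobordism rel boundary, and it is an s-cobordism because $\operatorname{Wh}(G)=0$.

### Step 5. The isotopy

If $G$ is good, (e) gives a homeomorphism $N_1\to N_2$ fixing $M$. Extend it by $e_2e_1^{-1}$ to a homeomorphism of $D^4$ that fixes $S^3$ and carries $D_1$ to $D_2$. By the Alexander trick, this homeomorphism is isotopic to the identity rel $S^3$. ∎

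**Remark.** Asphericity was used only to find $f$ and to apply Lemma 2. So the proof also shows the following. If the exteriors of any two slice discs for $K$ are homotopy equivalent rel boundary, and the meridian induces a surjection on $L_5^h$, then the exteriors are h-cobordant rel boundary.

## 4. The classification

Conway's classification combines Theorem 1 with the existence theorem of Friedl and Teichner, which we quote as he does. Call an epimorphism $\varphi\colon\pi_1M\to G$ *admissible* if
$$\varphi^*\colon H^i(BG;\mathbb ZG)\to H^i(M;\mathbb ZG)$$
is an isomorphism for $i=1,2$. A *ribbon group* is the fundamental group of the exterior of a smooth ribbon disc.

**Existence theorem** [FT, Theorem 1.9 with its proof, and Lemma 3.2]. *Let $G$ be a good, geometrically 2-dimensional ribbon group with $\widetilde L_4(\mathbb ZG)=0$. Then every admissible epimorphism is induced by a homotopy ribbon disc for $K$ with aspherical exterior.*

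**Theorem 4** ([C, Theorem 1.10]). *Let $G$ be a good, geometrically 2-dimensional ribbon group such that $\operatorname{Wh}(G)=0$ and $A_4,A_5$ are onto. Then $D\mapsto[\iota]$ is a bijection between:*

- *homotopy ribbon discs for $K$ with aspherical exterior and group $G$, up to ambient isotopy rel boundary;*
- *admissible epimorphisms $\pi_1M\to G$, up to automorphisms of $G$.*

*Proof.* If $N$ is aspherical, then $H^j(N,M;\mathbb ZG)\cong H_{4-j}(N;\mathbb ZG)=0$ for $j\le3$, so $\iota$ is admissible. Its kernel is determined by the kernel of $\pi_1(S^3\setminus K)\to\pi_1(D^4\setminus D)$, which is an isotopy invariant. So the map is well defined. It is injective by Theorem 1.

For surjectivity, note that $G$ is the fundamental group of a homology circle. Hence $H_1(G)=\mathbb Z$, and $H_2(G)=0$ by Hopf's theorem. The higher homology vanishes because $G$ is 2-dimensional. Thus a generator of $H_1(G)$ gives a homology isomorphism $S^1\to BG$.

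By Lemma 2 and (d), the map $L_4(\mathbb Z)=L_4(\mathbb Z[\mathbb Z])\to L_4(\mathbb ZG)$ is onto. So $\widetilde L_4(\mathbb ZG)=0$, and the existence theorem applies. ∎

**The examples in [C].** Knot groups, and the groups $BS(m,n)$ with $|m-n|=1$, are geometrically 2-dimensional ribbon groups satisfying the Farrell–Jones conjecture (references are collected in [C, Examples 1.12 and 1.13]). So Theorem 1 applies to them, and Theorem 4 applies whenever they are good.

For knot groups, [C] states these conclusions without assuming asphericity. In fact asphericity is automatic for every geometrically 2-dimensional $G$. By [DH2, §4], a compact 4-manifold $N$ with nontrivial group $G$ of cohomological dimension at most 2 is aspherical if $\partial N\neq\emptyset$, the pair $(N,\partial N)$ is 1-connected, and $\chi(N)=\chi(G)$. A homotopy ribbon disc exterior satisfies the first two conditions by definition. Both Euler characteristics are zero by the homology calculation above.
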